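\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\ue{{\underline e}}
\def\hK{{\widehat K}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Schubert decompositions for preprojective modules]{Schubert decompositions for quiver Grassmannians of preprojective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
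Let $Q$ be an acyclic quiver and $M$ a representation without regular direct summands. We construct an ordered basis of $M$ for which every Schubert cell of every quiver Grassmannian $\Gr_\ue(M)$ is an affine space or empty, and we describe the non-empty cells by fewer than $\dim M$ closure conditions. The same holds for all Auslander--Reiten translates of simple representations. In particular, this proves the cell decomposition conjecture for the preprojective and preinjective representations of all wild quivers.

We also obtain affine pavings for a family of exceptional representations that can meet infinitely many regular components. The conjecture for general rigid representations remains open.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The cluster variables of an acyclic quiver are generating functions for the Euler characteristics of the quiver Grassmannians $\Gr_\ue(M)$ of its exceptional representations (\cite{CC}, \cite{CK}). A decomposition of $\Gr_\ue(M)$ into affine spaces turns these numbers into a count of cells, and it provides a basis of the cohomology.

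\subsection*{Schubert cells of tree modules}
An ordered basis $\cB$ of $M$ divides $\Gr_\ue(M)$ into Schubert cells $C_\beta^M$, indexed by subsets $\beta\subset\cB$. Lorscheid (\cite[Thm.\ 4.1]{L}) proves that the non-empty cells are affine spaces if $\cB$ is an ordered polarization and each relevant pair is maximal for at most one arrow. They then correspond to the subsets that are closed under the extremal arrows of the coefficient quiver. This builds on the Euler characteristic formulas of Cerulli Irelli (\cite{CI}) and Haupt (\cite{Ha}). Type $\widetilde D_n$ was treated afterwards by Lorscheid and Weist (\cite{LW}).

\subsection*{The cell decomposition conjecture}
Caldero and Reineke (\cite{CR}) raised the question of cell decompositions. Cerulli Irelli, Esposito, Franzen and Reineke (\cite{CEFR}) conjecture that every quiver Grassmannian of a rigid representation has an affine paving, and they prove the existence of pavings for all indecomposable representations of Dynkin and extended Dynkin quivers. Rupel and Weist (\cite{RW}) settle the generalized Kronecker quivers, and they single out preprojective and preinjective representations as a case of the general conjecture. For arbitrary rigid representations, one knows that the cohomology is algebraic (\cite{CEFR}) and that the varieties are rational (\cite{Fr}). To our knowledge, the preprojective case has been open for wild quivers with more than two vertices.

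\subsection*{The main results of this text}
A \emph{generalized arrow} is a pair $(D,D')$ of subsets of $\cB$. A subset $\beta$ is \emph{closed} under it if $D\subset\beta$ implies $D'\cap\beta\neq\emptyset$. For singletons, this is the usual successor condition.

Let $Q$ be any acyclic quiver. Let $M$ be a representation without regular summands, or an Auslander--Reiten translate of a simple representation. We construct an ordered basis and at most $\dim M-1$ generalized arrows such that $C_\beta^M$ is an affine space if $\beta$ is closed under all of them, and is empty otherwise (Theorem \ref{thm:main}). Hence
\[
 \chi\bigl(\Gr_\ue(M)\bigr)\quad=\quad\#\,\{\,\text{closed }\beta\subset\cB\text{ of type }\ue\,\}.
\]
For these representations, the conclusion of Lorscheid's theorem thus holds without any hypothesis, once extremal arrows are replaced by generalized ones.

Theorem \ref{thm:regular} gives affine pavings for a further family of exceptional representations, which is obtained by applying the translations of an increasing chain of subquivers. We do not prove the conjecture for all rigid representations.

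\subsection*{Origin of the method}
Extensions with a one-dimensional $\Ext$-group are the main tool of \cite{CEFR}, and Lemma \ref{lemma:glue} is a Schubert cell version of their reduction theorem. The passage to a covering tree by torus actions is taken from \cite{RW} and \cite{Fr}. Our filtrations generalize the truncated preprojectives of \cite{RW}, and generalized arrows are modelled on their $2$-quivers.

The new ingredient is a recursive filtration of cyclic modules over the preprojective algebra of an arbitrary tree. Each step has one obstruction, which is governed by an explicit submodule, and we arrange for all these submodules to be compatible with a single flag.

\subsection*{Content overview}
Section \ref{sec:setup} shows how cells behave under extensions and coverings. Section \ref{sec:pres} presents representations of trees by walks and computes the obstruction. Section \ref{sec:prelim} constructs the filtrations. Section \ref{sec:main} contains the main theorem and an example, and Section \ref{sec:regular} treats regular components.

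\section{Setup}\label{sec:setup}

\noindent
Representations are complex and finite-dimensional, $\Ext$ means $\Ext^1$, and $E_k$ is the simple representation at the vertex $k$. A representation is \emph{thin} if all its spaces have dimension at most $1$. We use the standard properties of reflection functors (\cite{BGP}) and the Auslander--Reiten formula $\Ext(S,X)^*\cong\Hom(X,\tau S)$. The Coxeter functors agree with $\tau^{\pm1}$ up to signs of arrows (\cite{Ga}). These signs do not change the isomorphism class of a rigid representation, or of any representation of a tree.

\subsection{Good bases}
Let $\Gr(M)$ be the disjoint union of the reduced varieties $\Gr_\ue(M)$. A variety is \emph{paved} if it has a finite filtration by closed subsets whose successive differences are affine spaces.

Let $\cB=\bigcup\cB_i$ be an ordered basis of $M$. The leading term of a non-zero vector of $M_i$ is the largest basis element occurring in it. The \emph{Schubert cell} $C^M_\beta$ consists of the subrepresentations whose set of leading terms is $\beta$. The \emph{type} of $\beta$ is $(\#(\beta\cap\cB_i))_i$. As for ordinary Grassmannians, the cells are the successive differences of a closed filtration.

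\begin{df}
An ordered basis of $M\neq0$ is \emph{good} if there are at most $\dim M-1$ generalized arrows such that $C_\beta^M$ is an affine space when $\beta$ is closed under all of them, and is empty otherwise. The empty basis of $0$ is also called good.
\end{df}

Every basis of a thin representation of a tree is good, with the arrows of its coefficient quiver. The dual of a good basis, in reverse order, is good: taking annihilators replaces $\beta$ by its complement and $(D,D')$ by $(D',D)$.

\subsection{Extensions}
Consider an exact sequence $0\to X\to M\to S\to0$ with class $\xi$. Define $\Psi:\Gr(M)\to\Gr(X)\times\Gr(S)$ by $\Psi(U)=(U\cap X,(U+X)/X)$, as in \cite{CC}. Since path algebras are hereditary, the map $\Ext(S,X)\to\Ext(U'',X/U')$ is onto for all $U'\subset X$ and $U''\subset S$.

\begin{lemma}\label{lemma:fibre}
The fibre of $\Psi$ over $(U',U'')$ is empty if $\xi$ has non-zero image in $\Ext(U'',X/U')$. Suppose that this group vanishes at all points of a locally closed subset $Y$. If $Y$ is an affine space, or is paved, then the same is true of $\Psi^{-1}(Y)$.
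\end{lemma}

\begin{proof}
Split the sequence at each vertex. Points of the fibre are graphs of families of maps $g_i:U''_i\to X_i/U'_i$ such that $d(g)$ equals a cocycle representing the image of $\xi$. Here
\[
 d:\ \bigoplus_i\Hom(U''_i,X_i/U'_i)\ \longrightarrow\ \bigoplus_{\alpha:i\to j}\Hom(U''_i,X_j/U'_j)
\]
is the standard map with cokernel $\Ext(U'',X/U')$. This proves the first claim. Over an affine space $Y$, the map $d$ is a surjection of vector bundles. So $\Psi^{-1}(Y)$ is a torsor under a vector bundle on $Y$, and it is an affine space by the Quillen--Suslin theorem. The claim on pavings follows because the dimension vector of $U\cap X$ is upper semicontinuous.
\end{proof}

We call the sequence \emph{tight with kernel $K\subset X$} if $\Ext(S,X)=\C\xi\neq0$ and
\[
 \Ext(U'',X/U')\neq0\quad\Longleftrightarrow\quad U''=S\ \text{ and }\ U'\subset K.
\]

\begin{lemma}\label{lemma:glue}
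Let $\cB'$ and $\cB''$ be good bases of $X$ and $S$. Assume that $\Ext(S,X)=0$, or that the sequence is tight and each $K_i$ is spanned by an initial segment of $\cB'_i$. Then $\cB'$, followed by lifts of $\cB''$, is a good basis of $M$.
\end{lemma}

\begin{proof}
We have $C^M_{\beta'\cup\beta''}=\Psi^{-1}(C^X_{\beta'}\times C^S_{\beta''})$. If $\Ext(S,X)=0$, apply Lemma \ref{lemma:fibre}. In the tight case, $U''=S$ means $\beta''=\cB''$, and $U'\subset K$ means $\beta'\subset K$. So Lemma \ref{lemma:fibre} gives the claim after adding the one generalized arrow $(\cB'',\cB'\setminus K)$.
\end{proof}

\subsection{Coverings}
A morphism of quivers is \emph{unramified} if it is injective on the arrows incident to any given vertex.

\begin{lemma}\label{lemma:cover}
Let $T$ be an oriented finite tree and $F:T\to Q$ unramified, with $Q$ acyclic. Let $\widetilde M$ be a representation of $T$ such that $M=F_*\widetilde M$ is rigid. Then every good basis of $\widetilde M$ can be reordered to a good basis of $M$, with the same generalized arrows. If $\Gr(\widetilde M)$ is paved, then so is $\Gr(M)$.
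\end{lemma}

\begin{proof}
Replace $Q$ by the image of $F$, which preserves rigidity, and use induction on $\#T_0-\#Q_0$. If $Q$ is a tree, then $F$ is an isomorphism. Otherwise choose an arrow $\alpha$ on an unoriented cycle. Let $Q'$ be the cover with vertex set $Q_0\times\Z$ in which the lifts of $\alpha$ raise the degree by $1$ and all other arrows preserve it. Then $F$ lifts to $F':T\to Q'$. The image of $F'$ has more vertices than $Q$, since no degree function with this property exists on the cycle. The representation $M'=F'_*\widetilde M$ is rigid because $\Ext(M',M')$ is the degree zero part of $\Ext(M,M)$. By induction, the lemma holds for $M'$.

The grading defines a $\C^*$-action on $\Gr(M)$ with fixed locus $\Gr(M')$. The limit $\lambda(U)=\lim_{t\to\infty}tU$ is spanned by the highest homogeneous components of the elements of $U$. The variety $\Gr(M)$ is smooth and projective (\cite{CR}). By \cite{BB}, the preimages under $\lambda$ of the fixed components are the differences of a closed filtration, and each is an equivariant, Zariski locally trivial bundle of affine spaces.

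The preimage of an affine space $Y$ is an affine space. Indeed, its coordinate ring is a graded, locally polynomial algebra over $\C[Y]$. Its module of indecomposable elements is projective, hence free in each degree, and lifts of a homogeneous basis are coordinates. This proves the claim on pavings. Finally, order the basis first by degree and then as in $M'$. Then $C^M_\beta=\lambda^{-1}(C_\beta^{M'})$.
\end{proof}

\section{Presentations by walks in a tree}\label{sec:pres}

\subsection{Blocks}
Let $\Delta$ be a locally finite tree. Its preprojective algebra $\Pi$ is spanned by the walks in $\Delta$, concatenated from left to right, subject to the relations $\rho_i=\sum_{j\sim i}(i\,j\,i)=0$. We write $\gamma(i,j)$ for the geodesic from $i$ to $j$. It is non-zero in $\Pi$.

A \emph{position} is a pair $(i,n)\in\Delta_0\times\Z$, where $n$ is even on one colour class of $\Delta$ and odd on the other. Its \emph{children} are the positions $(j,n+1)$ with $j\sim i$, and we put $\sigma(i,n)=(i,n+2)$. By a \emph{module} we mean a graded right $\Pi$-module $Y=\bigoplus Y_z$, where $z$ runs through the positions. Its shift is given by $(\sigma Y)_{\sigma z}=Y_z$.

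The free module $P_p$ with top $p=(x,n)$ is spanned by the walks starting at $p$. It is supported on the \emph{cone} of positions $(j,n')$ with $n'\geq n+d(x,j)$. It is one-dimensional on the \emph{front}, where equality holds.

The \emph{mesh complex} of $Y$ at $z$ is
\[
 Y_{\sigma^{-1}z}\ \longrightarrow\ \bigoplus_{r\text{ child of }\sigma^{-1}z}Y_r\ \longrightarrow\ Y_z .
\]
Its homology $H_0(Y)$ is the top of $Y$ at $z$, and $H_2(Y)$ is the socle of $Y$ at $\sigma^{-1}z$. The definition of $\Pi$ gives $H_1(P_p)=0$. Hence for a non-zero cyclic module $Y=P_p/R$, the group $H_1(Y)$ is the space of minimal generators of $R$ at $z$.

\begin{df}
A \emph{block} is a non-zero module $B=P_p/R$ with zero socle such that $R$ is generated by elements at positions $z$ with $B_z=B_{\sigma^{-1}z}=0$.
\end{df}

The last condition is automatic for non-zero generators on the front.

\subsection{Slices}
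A \emph{slice} is a function $h:\Delta_0\to\Z$ such that all $(i,h(i))$ are positions and $|h(i)-h(j)|=1$ for neighbours $i,j$. We orient each edge towards the larger value of $h$. The spaces $Y_{(i,h(i))}$ form a representation $Y|_h$ of this quiver, written $Y|$ when $h$ is fixed. This restriction is an exact functor. A position $(i,n)$ is \emph{visible} if $n\leq h(i)$.

Let $k$ be a source, and raise $h(k)$ by $2$. If $H_0(Y)=H_1(Y)=0$ at the new position, then $Y|$ is replaced by its reflection $\Sigma_k^-(Y|)$. If also $H_2(Y)=0$ there, then $Y|$ has no summand $E_k$.

\subsection{Nodes}
Let $B$ be a block with top $p=(x,n)$, and let $q=(y,n+1)$ be a child with $B_q\neq0$. Let $X\subset B$ be generated by $B_q$, and put $S=B/X$. We call $0\to X\to B\to S\to0$ a \emph{node}.

The quotient of $\rad P_q$ by the children other than $\sigma p$ is $P_{\sigma p}$ modulo its child $\sigma q$. So there is a surjection
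\[
 f:\ \rad P_q\longrightarrow\sigma S .
\]
The image $\hK\subset X$ of $\ker f$ is the \emph{critical submodule} of the node. If the relations of $S$ are $(x\,y)$ and walks $\pi_1,\dots,\pi_s$, then
\begin{equation}\label{eq:K}
 \hK\ \text{ is generated by the steps }(y\,j)\text{ with }j\neq x\text{ and the walks }(y\,x)\pi_1,\dots,(y\,x)\pi_s .
\end{equation}

\begin{prop}\label{prop:node}
Let $h$ be a slice for which $q$ is visible and only finitely many positions in the cone of $p$ are visible. Assume that $S$ has zero socle at each position $s$ such that $\sigma s$ is visible. Then $\Hom(X|,S|)=0$, the sequence $0\to X|\to B|\to S|\to0$ is tight, and its kernel $K$ satisfies $\Ext(X|,K)=0$. If $\sigma q$ is visible, then $K=\hK|$. Otherwise $X|$ is thin.
\end{prop}

\begin{proof}
All visible parts of the modules live on a finite subtree, over which we form $\tau$.

Let $z\neq p,q$ be visible. If the mesh complex of $B$ at $z$ is exact, then so are those of $X$ and $S$. This follows from the long exact homology sequence, since $H_0(X)=0$ and $H_2(S)=0$. As $B$ is a block, we obtain:
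\begin{itemize}
\item[$(*)$] the mesh complexes of $X$, $B$ and $S$ at $z$ are exact, or $B_z=B_{\sigma^{-1}z}=0$.
\end{itemize}

We first prove the following statements.
\begin{enumerate}
\item[(a)] $X|$ is rigid, $\Hom(X|,S|)=0$, and $\Ext(S|,X|)=\C\xi\neq0$.
\item[(b)] $\Ext(U,X|)=0$ for every proper subrepresentation $U$ of $S|$.
\end{enumerate}
On the slice $h_0(j)=\min\{h(j),n+d(x,j)\}$, the representation $B|$ is thin and generated at $x$. The supports of $S|$ and $X|$ are disjoint and joined only by the arrow $x\to y$. A proper subrepresentation of $S|$ vanishes at $x$. So (a) and (b) hold for $h_0$.

We pass from $h_0$ to $h$ by finitely many steps, each of which raises a source $k$. By $(*)$, such a step either reverses arrows at a vertex outside the supports, or applies $\Sigma_k^-$ to representations without summand $E_k$. Both operations preserve (a), and the first preserves (b). For the second, a proper subrepresentation $U$ of $\Sigma_k^-(S|)$ is the direct sum of $\Sigma_k^-U_1$ and copies of the projective $E_k$, where $U_1=\Sigma_k^+U$ is a proper subrepresentation of $S|$. So (b) is preserved as well.

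By (b), $\Ext(U'',X|/U')=0$ unless $U''=S|$. By (a) and the Auslander--Reiten formula, $\Hom(X|,\tau(S|))$ is spanned by a non-zero map $f_0$, and $\Ext(S|,X|/U')\neq0$ exactly when $U'\subset\ker f_0$. So the sequence is tight with $K=\ker f_0$. The space $\Hom(X|,\im f_0)$ is spanned by $f_0$, so $\Ext(X|,K)$ embeds in $\Ext(X|,X|)=0$.

If $\sigma q$ is not visible, then $q$ lies on the slice. Then $X|$ is a quotient of an indecomposable projective representation of a tree, and is thin.

Let $\sigma q$ be visible. If $X$ has a minimal relation at a visible position $z$, then $(\sigma S)_z=0$ by $(*)$. Hence $f$ induces a surjection $X|\to(\sigma S)|_h=S|_{h-2}$ with kernel $\hK|$. The target is non-zero, because $S|_h\neq0$ and the top of $S$ is visible for $h-2$.

It remains to embed $S|_{h-2}$ in $\tau(S|_h)$. Lower each vertex once, always choosing a sink $k$. At each step, the hypothesis on the socle shows that the new restriction of $S$ embeds in $\Sigma_k^+$ of the old one. The functors $\Sigma^+_k$ are left exact and their composite is $\tau$. This gives the embedding, and so $K=\hK|$.
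\end{proof}

\section{Preliminaries for the main theorem}\label{sec:prelim}

\noindent
In this section, $\Delta$ is a finite tree that is not Dynkin. Then $\Pi$ is Koszul with Hilbert series $(1-At+t^2)^{-1}$, where $A$ is the adjacency matrix (\cite{EE}). So $\Pi$ has global dimension $2$, and the mesh complexes compute $\operatorname{Tor}$ against the simple modules. We use two consequences. A module with an injective free presentation has zero socle. If a module has a one-dimensional socle, at the position $s$, then the kernel of its minimal presentation is free on one generator at $\sigma s$.

\subsection{Splits and flips}
Let $Z$ be a list of walks starting at $x$. We write $\pr{x;Z}$ both for the presentation $\phi:\bigoplus P_z\to P_p$ given by these walks and for its cokernel. We suppress the degree of the top, and we write $\pr x$ if $Z$ is empty. A vertex $j$ in the list stands for $\gamma(x,j)$. A neighbour of $x$ is \emph{alive} if it is not in $Z$.

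If $Z$ consists of vertices, then the \emph{region} of $\pr{x;Z}$ is the component of $\Delta\setminus Z$ containing $x$. In all our examples, $Z$ is the set of outer neighbours of the region. We call $\pr{x;Z}$ a \emph{segment} if its region is a path $x=x_0,\dots,x_k$. The relations $\rho_{x_i}$ show that a segment is uniserial with basis $\gamma(x,x_0),\dots,\gamma(x,x_k)$.

Let $B=\pr{x;Z}$ and let $y$ be alive. Let $Z'$ consist of the walks of $Z$ that begin with $(x\,y)$, with this step removed, and let $Z''$ consist of the others. The submodule $X$ generated by the child $y$ has quotient $S=\pr{x;y,Z''}$. If $\phi'$ is the presentation $\pr{y;Z'}$, then $\phi_B=\phi_S\circ(\phi'\oplus\mathrm{id})$, and therefore
\begin{equation}\label{eq:X}
 X\ =\ P_q\big/\bigl(\im\phi'+\mathrm{pr}_q(\ker\phi_S)\bigr).
\end{equation}

Suppose that $S$ is a segment ending in $x_k$. In $\sum_i(-1)^i\gamma(x,x_i)\rho_{x_i}\gamma(x_i,x_k)$, the terms that stay inside the region cancel in pairs. The remaining terms give a relation $\sum_j\pm\gamma(x,j)\gamma(j,x_k)=0$, where $j$ runs through the outer neighbours of the region. It is a non-zero element of $\ker\phi_S$ at the shifted position of the socle, so it generates $\ker\phi_S$. By \eqref{eq:X},
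\begin{equation}\label{eq:flip}
 X\ =\ \pr{y;Z',x_k}.
\end{equation}

Let $\cF$ be a family of presentations. The choice of $y$ at $B\in\cF$ is a \emph{move} in either of the following cases.
\begin{itemize}
\item It is a \emph{split} if $S$ and $\pr{y;Z'}$ belong to $\cF$.
\item It is a \emph{flip} if $S$ is finite-dimensional with simple socle and has dimension at most $1$ at each position, $\ker\phi_S$ is generated by one element whose $q$-component is a walk $\pi$, and $\pr{y;Z',\pi}$ belongs to $\cF$.
\end{itemize}

\begin{lemma}\label{lemma:inj}
If every member of $\cF$ has a move, then all presentations in $\cF$ are injective. Moreover $X=\pr{y;Z'}$ for a split and $X=\pr{y;Z',\pi}$ for a flip.
\end{lemma}

\begin{proof}
We prove injectivity up to $N$ degrees above the top, by induction on $N$ and then on the number of alive neighbours. For a split, use $\phi_B=\phi_S\circ(\phi'\oplus\mathrm{id})$. For a flip, suppose that $\phi_B(u',u'')=0$. Then $(\phi'u',u'')=gt$ for some $t$, where $g$ generates $\ker\phi_S$. So $(u',-t)$ lies in the kernel of $\pr{y;Z',\pi}$, whose top is one degree higher. Hence $u'=0$, $t=0$ and $u''=0$. The description of $X$ follows from \eqref{eq:X}.
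\end{proof}

\subsection{Coherent schemes}
Assume that all elements of $\cF$ have moves and are blocks. A \emph{scheme} for $B\in\cF$ is a choice of a move at $B$ and, recursively, at the elements of $\cF$ that result: at $X$ and $S$ for a split, and at $X$ for a flip. Each step raises the degree of the top or reduces the number of alive neighbours. So only finitely many nodes have their top below a given degree.

A scheme filters $B$ by submodules, which we call its \emph{terms}, and it induces a complete flag in each $B_z$. A submodule $N$ is \emph{adapted} if $N_z$ belongs to this flag for every $z$. The scheme is \emph{coherent} if at each node the critical submodule is adapted to the scheme of $X$.

If $S$ is a segment, this condition is automatic. Indeed, $\sigma S$ is then supported on the front of $q$, where $P_q$ is one-dimensional. So each $\hK_z$ is $0$ or $X_z$.

\begin{lemma}\label{lemma:scheme}
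If $B$ has a coherent scheme, then $B|$ has a good basis for every slice.
\end{lemma}

\begin{proof}
We show by induction over the finitely many nodes with visible top that there is a good basis which induces the flags of the scheme. In a flip, $S|$ is thin and so has a good basis. There is nothing to prove at a node where $X|$ or $S|$ vanishes. This includes the case that $q$ is not visible. It also includes a flip in which $\sigma s$ is visible for the position $s$ of the socle of $S$, because all of $S$ then lies strictly before the slice.

In all other cases Proposition \ref{prop:node} applies. The kernel $K$ is spanned by initial segments, by coherence or because $X|$ is thin. Now use Lemma \ref{lemma:glue}.
\end{proof}

The rest of this section proves the following.

\begin{prop}\label{prop:tree}
Let $J$ be a set of neighbours of $x$. If $\pr{x;J}$ is not a segment, then it has a coherent scheme for a suitable family $\cF$.
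\end{prop}

A \emph{branch vertex} is a vertex $v$ with at least three neighbours. An \emph{arm} at $v$ is a component of $\Delta\setminus\{v\}$ that contains no branch vertex of $\Delta$. We number its vertices $c_1,\dots,c_m$ outwards, put $c_0=v$, and call $c_m$ its \emph{tip}. The tree is \emph{special} if it consists of one branch vertex and three arms of lengths $1$, $2$ and $m$. Then $m\geq5$.

The \emph{spine} of a module in a scheme is the sequence obtained from it by passing to $S$ at each split and to $X$ at each flip.

\subsection{Trees that are not special}
Let $\cF$ consist of those of the following presentations that are not segments. In each case we say which choices of $y$ are allowed.
\begin{enumerate}
\item $\pr{x;J}$, where $x$ is not on an arm and $J$ is a set of neighbours. Any alive $y$ is allowed, except that $y$ must lie on an arm if $S$ is a segment with more than one vertex. (If this excludes $y$, then the other alive neighbour lies on an arm and is allowed.)
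\item $\pr{c_i;Z^+,Z^-}$, where $c_i$ lies on an arm at $v$ and $i\geq1$. Here $Z^+$ is empty or, if $i<m$, may be one of the vertices $c_{i+1}$, $c_m$. The list $Z^-$ is empty or is the tip $\ell$ of another arm at $v$. We choose $c_{i+1}$ if it exists and is alive, and $c_{i-1}$ otherwise.
\item $\pr{v;c_1,\ell}$, where $\ell$ is the tip of another arm at $v$, of length at least $2$. We choose the first vertex $b_1$ of that arm.
\end{enumerate}
This family contains every $\pr{x;J}$ that is not a segment. We check, using \eqref{eq:flip}, that each allowed choice is a move.

\emph{Type (1).} If $S$ is not a segment, we have a split with $X=\pr y$. If the region of $S$ is $\{x\}$, we have a flip with $X=\pr{y;x}$. Since $B$ is not a segment, neither is $X$, and $y$ is not on an arm. Otherwise $x$ is a branch vertex, $y=c_1$ begins an arm, and $S$ runs to the tip $\ell$ of another arm. Then $X=\pr{c_1;\ell}$. This could be a segment only if $\Delta$ consisted of $x$ and three arms, two of them of length $1$. Such a tree is Dynkin.

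\emph{Type (2).} If $y=c_{i-1}$, we have a flip with $X=\pr{c_{i-1};c_i,Z^-}$, which is not a segment because $B$ is not. Let $y=c_{i+1}$, so that $S=\pr{c_i;c_{i+1},Z^-}$. If $S$ is not a segment, we have a split with $X=\pr{c_{i+1};Z^+}$. If it is, then $\Delta$ consists of $v$ and three arms, one of which is $\{\ell\}$. The segment ends in the tip $\ell'$ of the third arm, which has length at least $2$ since $\Delta$ is not Dynkin. We have a flip with $X=\pr{c_{i+1};Z^+,\ell'}$. In both cases the region of $X$ contains $v$ and three of its neighbours, so $X$ is not a segment.

\emph{Type (3).} If $S=\pr{v;c_1,b_1}$ is not a segment, we have a split with $X=\pr{b_1;\ell}$. Otherwise $\Delta$ consists of $v$ and three arms, and $S$ ends in the tip $\ell'$ of the third. Then $X=\pr{b_1;\ell,\ell'}$. This is a segment only if the arms of $\ell$ and $\ell'$ have lengths $2$ and $1$, which we have excluded.

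All relations lie on the front, so the elements of $\cF$ are blocks by Lemma \ref{lemma:inj}. All flips have a segment as quotient. To obtain coherence at a split, we prescribe the first moves on the spine of its submodule $X$.

First we split off all alive neighbours of $y$ other than $x$, and then we flip to $\pr{x;y}$. If $y$ is on an arm, these moves are forced. If it is not, then neither is $x$, so the quotients that occur are not segments and the moves are allowed. By \eqref{eq:K}, it remains to make the kernel of $\pr{x;y}\to S$ a term. There are two cases.
\begin{itemize}
\item $S=\pr{x;J}$ for a set $J$ of neighbours. We split off the vertices of $J\setminus\{y\}$ one after another. The intermediate regions contain that of $S$, so these moves are indeed splits.
\item $S=\pr{c_i;c_{i+1},\ell}$ with $i\geq1$. The spine flips inwards to $\pr{v;c_1}$, where we choose the arm of $\ell$. In the successive submodules $X$, the forced choices lead outwards along this arm. Hence the submodule generated by the geodesic to $\ell$ is a term.
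\end{itemize}
The submodules of different splits have disjoint spines, so these prescriptions do not conflict. We construct the scheme from the top down, and make all remaining choices arbitrarily. It is coherent.

\subsection{Special trees}
Let the arms at $v=c_0$ be $a_1$ and $b_1,b_2$ and $c_1,\dots,c_m$. Put
\[
 a=(v\,a_1\,v),\qquad b=(v\,b_1\,v),\qquad c=(v\,c_1\,v),\qquad\gamma=\gamma(v,c_m).
\]
For the top $c_i$, we use one more relation, namely the walk $w=\gamma(c_i,v)\,b\,\gamma$. We have $a+b+c=0$ and $a^2=0$. The relations along the long arm show that $(c_{j+1}\,c_j)\gamma(c_j,c_m)=0$ for $0\leq j<m$. In particular $c\gamma=0$ and $a\gamma=-b\gamma$.

Below, $\zeta$ stands for $c_m$, for $c_{m-1}$ or for nothing, and $W$ stands for $w$ or for nothing. The family $\cF$ consists of the presentations in the following list, each with the one move indicated. Arrows denote flips and point from $B$ to $X$.
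\begin{align*}
 &\pr{v;c_1}\to\pr{b_1;a_1}\to\pr{b_2;c_m},\tag{F1}\\
 &\pr{v;c_1,w}\to\pr{b_1;a_1,c_m}\to\pr{b_2;c_{m-1}},\tag{F2}\\
 &\pr{b_2;\zeta}\to\pr{b_1;b_2,\zeta}\to\pr{v;b_1,\zeta}\to\pr{c_1;a_1,\zeta}\to\pr{c_2;b_2,\zeta}\Rightarrow\pr{c_3;w,\zeta},\tag{F3}\\
 &\pr{a_1}\to\pr{v;a_1}\to\pr{c_1;b_2}\Rightarrow\pr{c_2;w},\tag{F4}\\
 &\pr{c_i;c_{i+1},W}\to\pr{c_{i-1};c_i,W}\qquad(1\leq i\leq m,\ c_{m+1}\text{ omitted}),\tag{F5}\\
 &\pr{c_i;W,\zeta}\ \text{ splits with }X=\pr{c_{i+1};\zeta},\ S=\pr{c_i;c_{i+1},W},\tag{S1}\\
 &\pr{b_1}\ \text{ splits with }X=\pr{b_2},\ S=\pr{b_1;b_2}.\tag{S2}
\end{align*}
In (S1) we require that $0\leq i<m$, that $\zeta$, if present, lies beyond $c_{i+1}$, and that $i\geq1$ if $W=w$. The family contains every $\pr{x;J}$ that is not a segment. Each arrow $\to$ is an instance of \eqref{eq:flip}.

For the two arrows $\Rightarrow$, the quotient is $S=\pr{c_i;c_{i+1},b_2}$ with $i\in\{1,2\}$. Applying \eqref{eq:flip} repeatedly to $S$ leads to $\pr{v;c_1,b_2}$ and then to the segment $\pr{b_1;a_1,b_2}$. So $S$ has a basis consisting of the initial parts of $w$ and of $\gamma(c_i,a_1)$. Since $\gamma(c_i,v)a=-\gamma(c_i,v)b\neq0$ in $S$, the socle is spanned by $w$. In $\Pi$ we have $cb\gamma=-(a+b)b\gamma=-b^2\gamma$, and hence
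\[
 (c_i\,c_{i+1})\cdot\gamma(c_{i+1},v)\,b\,\gamma\ =\ \pm\gamma(c_i,v)\,cb\,\gamma\ =\ \pm\gamma(c_i,b_2)\,\gamma(b_2,c_m).
\]
This is a non-zero element of $\ker\phi_S$ at the shifted position of the socle. So it generates $\ker\phi_S$, and $X=\pr{c_{i+1};w,\zeta}$ as claimed.

Next we check that the modules with relation $w$ are blocks. Consider a non-zero walk from $c_i$ to $c_m$ that is not geodesic. Its longest terminal geodesic must start on one of the two short arms. So its length is at least that of $w$, with equality only for $w$ and for $\gamma(c_i,v)a\gamma=-w$. Thus these modules vanish at the position $z$ of $w$. At $\sigma^{-1}z$, the only possible non-zero walk is a geodesic. It occurs only for $i=0$, and then it is killed by the relation $c_1$.

There is a unique scheme, and we verify that it is coherent. For a split without $w$, the module $\hK$ is generated by the outward child of $X$, so it is a term or zero. In the two remaining cases, the spine of $X$ splits off the outward child, if it is alive, and then flips inwards to $v$.

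For a flip $\Rightarrow$, the spine arrives at $\pr{v;c_1,w}$. There $\hK$ induces the submodule generated by $\gamma(v,b_2)$, which is a term by (F2).

For a split with $W=w$, the spine arrives at $B_0=\pr{v;c_1}$, where $\hK$ induces $w\Pi$. Let $B_0\supset B_1\supset B_2$ be the three modules in (F1). Comparison with (F2) shows that $w\Pi\cap B_2$ is the submodule $N$ generated by $\gamma(b_2,c_{m-1})$. This is a term, because the choices in (F3) and (S1) follow that geodesic. The element $w$ spans the socle of the segment $B_1/B_2$, and $B_2$ vanishes at its position. Hence $w\Pi$ agrees with $B_1$ at this position and with $N$ at all others. So it is adapted.

This completes the proof of Proposition \ref{prop:tree}.\qed

\section{Schubert decompositions for preprojective modules}\label{sec:main}

\begin{thm}\label{thm:main}
Let $Q$ be an acyclic quiver. The following representations of $Q$ have a good basis.
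\begin{enumerate}
\item Every representation that arises from a simple one by a sequence of reflection functors, all at sources or all at sinks. This includes the indecomposable preprojective and preinjective representations, and $\tau^nE_k$ for all $n\in\Z$ and $k\in Q_0$.
\item Every direct sum $M_1\oplus\dots\oplus M_r$ of such representations with $\Ext(M_j,M_i)=0$ for $i<j$. This includes every representation without regular direct summands.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1). By duality, we may assume that $M$ arises from $E_x$ by $n$ reflections at sources.

Suppose first that $Q$ is a tree that is not Dynkin. Let $h_0$ be the slice for the initial orientation, put the top at $(x,h_0(x))$, and let $J$ be the set of targets of the arrows starting at $x$. Then $B=\pr{x;J}$ satisfies $B|_{h_0}=E_x$. Its top and its relations are visible for $h_0$. So raising a source always acts by the reflection functor, and $M=B|_h$ for some slice $h$. If $B$ is a segment, then $M$ is thin. Otherwise Proposition \ref{prop:tree} and Lemma \ref{lemma:scheme} give a good basis.

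Suppose next that $Q$ is Dynkin. We may assume that $M$ is sincere and indecomposable. In type $A$ it is thin. In types $D$ and $E$, attach the extending vertex to the appropriate vertex $j$, and let $\delta$ be the minimal imaginary root. The values of the Euler form $\langle\delta,\underline{\dim}\,M\rangle$ for the two orientations of the new edge differ by $\dim M_j\neq0$. So for one orientation, $M$ has non-zero defect and is preprojective or preinjective. The first case, or its dual, applies.

For general $Q$, lift $E_x$ to the universal cover. A reflection at $k$ lifts to the reflections at all vertices above $k$, and only the ball $T$ of radius $n$ around the lifted vertex is affected. So $M=F_*\widetilde M$, where $\widetilde M$ arises from a simple representation of the finite tree $T$ by reflections at sources. Since $M$ is rigid, Lemma \ref{lemma:cover} finishes the proof of (1).

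Part (2) follows from Lemma \ref{lemma:glue}. If there are no regular summands, list the preinjective summands before the preprojective ones, and in each group list successors in the Auslander--Reiten quiver before their predecessors. The required $\Ext$-groups then vanish.
\end{proof}

\begin{cor}
Let $M$ be as in Theorem \ref{thm:main}. Then every $\Gr_\ue(M)$ is paved by its non-empty Schubert cells. The classes of their closures form a basis of its integral homology, and $\chi(\Gr_\ue(M))$ is the number of closed subsets of type $\ue$.\qed
\end{cor}

For exceptional $M$, this expresses the coefficients of the associated cluster variable as numbers of closed subsets. For a non-Dynkin tree, the generalized arrows are read off from the scheme. Apart from ordinary arrows in thin pieces, each node with $X|\neq0\neq S|$ contributes the pair formed by the basis of $S|$ and the basis vectors of $X|$ outside $K$.

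\begin{ex}[A del Pezzo surface of degree $5$]
Let $Q$ have arrows from $v$ to the vertices $1,2,3,4$, and let $M=\pr v|_h$ with top $(v,0)$, $h(v)=2$ and $h(j)=3$. Then $M_v=\C^3$ and $M_j=\C^3/L_j$ for four lines $L_j$ in general position. We split off $1$, then $2$, and then flip with $y=3$. With $u_i=(v\,i\,v)$ and $u_{ij}=(v\,i\,v\,j)$, the basis consists of three consecutive groups
\[
 G_1=\{u_1,u_{12},u_{13},u_{14}\},\quad G_2=\{u_2,u_{21},u_{23},u_{24}\},\quad G_3=\{u_3,u_{31},u_{32}\}.
\]
There are eight ordinary arrows $u_i\to u_{ij}$. By \eqref{eq:K}, the two splits have kernels $0$ and $\C u_{21}$. They contribute the generalized arrows
\[
 (G_2\cup G_3,\ G_1)\qquad\text{and}\qquad(G_3,\ \{u_2,u_{23},u_{24}\}).
\]
For $\ue=(1,1,1,1,1)$, the quiver Grassmannian is the blow-up of $\P^2$ in four general points. There are two closed subsets containing $u_1$, two containing $u_2$, and three containing $u_3$. This gives the Euler characteristic $7$. The last generalized arrow excludes the subset $G_3\cup\{u_{13},u_{14}\}$, which is closed under all ordinary arrows.
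\end{ex}

\section{Pavings in regular components}\label{sec:regular}

\noindent
Theorem \ref{thm:main}(1) covers finitely many $\tau$-orbits of a given quiver. We can go further if we do not insist on a single basis.

\begin{thm}\label{thm:regular}
Let $Q^1\subset\dots\subset Q^r=Q$ be connected full subquivers of an acyclic quiver, and assume that $Q^1$ is not a tree. Let $\tau_i$ be the translation of $Q^i$, and extend representations by zero. Let $P$ be an indecomposable projective representation of $Q^1$ and $k_1,\dots,k_r\geq0$. Then all quiver Grassmannians of
\[
 M\ =\ \tau_r^{-k_r}\cdots\tau_1^{-k_1}P
\]
are paved. Dually, the same holds for $\tau_r^{k_r}\cdots\tau_1^{k_1}I$ with $I$ indecomposable injective.
\end{thm}

Multiple edges count as cycles here. If $Q^1\neq Q$, then $Q$ is wild, and each component of its Auslander--Reiten quiver contains only finitely many non-sincere modules (see \cite{Ke}). So these representations meet infinitely many regular components.

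\subsection{Normal walks}
Let $\Delta$ be the universal cover of $Q$, and $h$ a slice that gives its orientation. Choose a vertex $x_0$ above the top of $P$. Let $\Delta^i$ be the component of the preimage of $Q^i$ that contains $x_0$. The tree $\Delta^1$ is infinite, so we can fix a ray in it. A step in $\Delta$ goes \emph{up} if it points towards the end of this ray, and \emph{down} otherwise. Each vertex has exactly one step up.

A walk is \emph{normal} if no step up is immediately reversed. The relation $\rho_j$ rewrites the walk from $j$ up and back in terms of walks from $j$ down and back. This rewriting terminates and has no overlaps. So the normal walks form a basis of $\Pi$ by the diamond lemma (\cite{Be}); compare the partial preprojective algebras in \cite{EE}. If $\pi$ and $\pi'$ are normal and $\pi$ ends with a step down, then $\pi\pi'$ is normal whenever it is defined.

Put $t_i=k_1+\dots+k_i$. Let $\Omega$ be the set of positions $(j,h(j)+2t)$ such that $j\notin\Delta^i$ and $t\leq t_i$ for some $i$. Then $\sigma^{-1}\Omega\subset\Omega$, and a walk can enter $\Omega$ only by a step down.

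Let $p\notin\Omega$, and let $J$ be a set of downward children of $p$. Define $B(p,J)$ as $P_p$ modulo the walks that meet $\Omega$ or start with a step to $J$. These relations are generated by normal walks ending with a step down. So the remaining normal walks form a basis of $B(p,J)$. Appending a step up is injective on this basis, so the socle is zero. Hence $B(p,J)$ is a block.

Let $p_0=(x_0,h(x_0))$. The restriction of $B(p_0,\emptyset)$ to $h$ is a lift of $P$. For $t_{i-1}<t\leq t_i$, with $t_0=0$, the passage from $h+2t-2$ to $h+2t$ acts by the inverse Coxeter functor of $\Delta^i$. From now on we restrict to the slice $h+2t_r$. Then $B(p_0,\emptyset)|$ is a lift of $M$. Each cone has only finitely many visible positions, because oriented paths in $\Delta$ have bounded length.

A submodule $N$ of $B=B(p,J)$ is \emph{monomial} if it is generated by normal walks that end with a step down. It is then a direct sum of blocks $B(p',\emptyset)$ with tops of higher degree, one for each non-zero generator that does not extend another one.

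\subsection{Paving the complement of a subgrassmannian}

\begin{prop}\label{prop:complement}
Let $N$ be a monomial submodule of $B=B(p,J)$ with $\Ext(B|,N|)=0$. Then $\Gr(B|)\setminus\Gr(N|)$ is paved. In particular, taking $N=0$, the variety $\Gr(B|)$ is paved.
\end{prop}

\begin{proof}
We use descending induction on the degree of $p$, within the finite visible part of a cone, and then induction on the number of children at which $B$ is non-zero. If $\sigma p$ is not visible, then $B|$ is thin and the claim is clear. So let $\sigma p$ be visible.

If $B$ vanishes at all downward children, then $\rad B=B(q,\{\sigma p\})$ for the upward child $q$. It has the same restriction as $B$ and contains $N$ as a monomial submodule. So we are done by induction.

Otherwise, form the node at a downward child $q$ with $B_q\neq0$. The bases of normal walks show that $X=B(q,\emptyset)$ and $S=B(p,J\cup\{q\})$. Proposition \ref{prop:node} applies. Sorting the generators of $N$ by their first step gives $N=N'\oplus N''$. Here $N'$ is equal to $X$ or is monomial in $X$, and $N''$ maps isomorphically onto a monomial submodule of $S$. The upward walk from $p$ to the slice is non-zero in $S$ and does not lie in $N''$. Hence $N''|\neq S|$.

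Since $\Ext(B|,N|)=0$ and path algebras are hereditary, the groups $\Ext(X|,N|)$ and $\Ext(N''|,N''|)$ vanish. Moreover, $\Hom(X|,S|)=0$ implies $\Hom(X|,N''|)=0$, and so $\Ext(S|,N''|)=0$. By induction and Lemma \ref{lemma:fibre}, applied to the summands of $N''$, the variety $\Gr(N''|)$ is paved.

Consider the chain of closed subsets
\[
 \Gr(N|)\ \subset\ \Gr(X|\oplus N''|)\ \subset\ \{\,U:U+X|\neq B|\,\}\ \subset\ \Gr(B|).
\]
Its three differences are the preimages of
\begin{gather*}
 \Gr(N''|)\times\bigl(\Gr(X|)\setminus\Gr(N'|)\bigr),\\
 \Gr(X|)\times\bigl(\Gr(S|)\setminus(\Gr(N''|)\cup\{S|\})\bigr),\\
 \bigl(\Gr(X|)\setminus\Gr(K)\bigr)\times\{S|\}.
\end{gather*}
In the first case we use the map $\Psi$ for $0\to N''|\to X|\oplus N''|\to X|\to0$. In the other two we use the map $\Psi$ for the node, whose kernel is $K$. The $\Ext$-groups of Lemma \ref{lemma:fibre} vanish on all three sets.

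The first two sets are paved by induction; note that $\{S|\}$ is a connected component of $\Gr(S|)$. The third set is finite if $X|$ is thin. Otherwise $K=\hK|$ and $\Ext(X|,K)=0$. In \eqref{eq:K} we may take the $\pi_i$ to be normal walks that end with a step down and do not begin with $(x\,y)$. Then the walks $(y\,x)\pi_i$ are normal, so $\hK$ is monomial. Thus the third set is paved by induction too, and Lemma \ref{lemma:fibre} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
The representation $M$ is rigid, since translations and extension by zero from full subquivers preserve rigidity. Its lift $B(p_0,\emptyset)|$ is supported on a finite subtree and has paved Grassmannians by Proposition \ref{prop:complement}. Apply Lemma \ref{lemma:cover}.
\end{proof}

\subsection{Limits of the method}
Some restriction on regular summands is necessary, since every projective variety is a quiver Grassmannian for every wild acyclic quiver (\cite{Ri}). For rigid representations, both of our proofs need a filtration of the lifted representation by tight extensions. We do not know how to replace this for a general exceptional representation. So the conjecture of \cite{CEFR} remains open beyond the cases above and those already known.

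\end{document}
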